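# The Exact Redundancy of Randomized Quantization with a Prescribed Output Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how fast fixed-rate randomized quantizers with a prescribed i.i.d. output distribution approach the output-constrained distortion-rate function under squared error. The excess distortion at block length $n$ is shown to be $(\log n)/(2n)$ times the magnitude of the slope of that function, up to $O(1/n)$. The only assumption on the two distributions is a moment condition, which cannot be weakened. For every source that is not purely atomic, the coefficient of $1/n$ is also found. Its converse shows that no codebook improves on the extreme-value behavior of a random one. The proofs use exchanges of coordinates, which preserve the marginals exactly, and a one-sided Gaussian correlation inequality.

## I. Introduction

When the encoder and the decoder share randomness, a quantizer with finitely many levels can produce an output with any prescribed distribution. Let $L_n$ be the least mean square distortion of such a quantizer when the rate is $R$, the input is i.i.d. with marginal $\mu$, and the output must be i.i.d. with marginal $\psi$. Saldi, Linder and Yüksel [1, Theorem 7] proved that $L_n$ converges to a single-letter quantity $D(\mu,\psi,R)$. Their theorem gives no rate of convergence.

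The first-order theory was later extended to limited common randomness [2], [3], and the case $\psi=\mu$ became the perfect-realism case of rate-distortion-perception theory [4]. For *variable-length* codes, the functional representation lemma of Li and El Gamal [5] gives a rate overhead of $O((\log n)/n)$ under such constraints [6]. Flamich *et al.* [7] recently characterized the variable-length cost of simulating a channel to within a constant.

More is known when the output distribution is free. Following Pilc [8], Zhang, Yang and Wei [9] showed for finite alphabets that the fixed-rate redundancy is $(\log n)/(2n)$ times the magnitude of the slope, up to $o((\log n)/n)$. Yang and Zhang [10] extended the upper bound to abstract alphabets. Fan [11] found the logarithmic coefficient for variable-length codes on general alphabets. Tan [12] obtained an expansion with bounded remainder under the excess-distortion criterion. None of these results identifies a constant term. Extreme-value asymptotics for *random* spherical quantizers appear in [13].

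In this paper we prove that

$$L_n=D(\mu,\psi,R)+\frac{|D'|}{n}\Big(\frac12\log(2\pi nV)+\kappa-\gamma\Big)+o\Big(\frac1n\Big).$$

Here $D'$ is the derivative in $R$, $V$ is the variance of the optimal information density, $\gamma$ is Euler's constant, and $\kappa$ is the value of a convex problem over Gaussian covariances. The formula holds under a sharp moment condition whenever $\mu$ is not purely atomic. For the remaining sources, we prove the expansion with remainder $O(1/n)$, and show that the formula for the constant can fail. We know of no earlier determination of even the logarithmic term for this problem.

The constant in the converse comes from a one-sided version of Šidák's inequality [14]. It is in the line of the centered correlation inequalities of Szarek and Werner [15] and Nakamura and Tsuji [16]. The idea of centering one-sided constraints by exponential tilts comes from Mulgund's work on the weak simplex conjecture [17]. We prove the version we need directly.

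Section II states the results. Section III establishes the logarithmic term and Section IV the constant term. The lemmas are proved in the Appendix.

## II. Problem Formulation and Main Results

### A. Notation

Logarithms are natural. The distributions $\mu,\psi$ on $\mathbb R$ have finite second moments, and $\mu^n,\psi^n$ are their products. The letters $c,C$ denote positive constants that do not depend on $n$.

An $M$-level randomized quantizer is a measurable map $Y^n=\mathsf q(X^n,Z)$, where $Z$ is independent of $X^n$ and each $\mathsf q(\cdot,z)$ takes at most $M$ values. Any randomization used by the encoder can be included in $Z$. We set $M=\lfloor e^{nR}\rfloor$ and call the quantizer *feasible* if $X^n\sim\mu^n$ and $Y^n\sim\psi^n$. Let $L_n$ be the infimum of $n^{-1}E\|X^n-Y^n\|^2$ over feasible quantizers, and let

$$D(R)=D(\mu,\psi,R)=\inf\{E(X-Y)^2:\ X\sim\mu,\ Y\sim\psi,\ I(X;Y)\le R\}.$$

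Throughout, the rate is fixed and satisfies

$$R>0,\qquad D(R)>\inf_{R'}D(R').\tag{1}$$

If $\mu$ and $\psi$ are nonatomic, every $R>0$ qualifies.

### B. The optimal coupling

**Lemma 1.** *The derivative $D'(R)=-1/s$ exists, with $0<s<\infty$. The infimum $D(R)$ is attained by a unique coupling $\pi$. It has mutual information $R$ and information density*

$$\imath(x,y):=\log\frac{d\pi}{d(\mu\otimes\psi)}=f(x)+g(y)-s(x-y)^2,\tag{2}$$

*where $f\in L^1(\mu)$ and $g\in L^1(\psi)$. Moreover, $E_\pi e^{c|\imath|}<\infty$ for some $c>0$, and $V:=\operatorname{Var}_\pi\imath>0$.*

We discard null sets so that $\int e^{\imath(x,y)}\psi(dy)=\int e^{\imath(x,y)}\mu(dx)=1$ for all $x,y$. By (2),

$$\imath(x,y)+\imath(x',y')-\imath(x,y')-\imath(x',y)=2s(x-x')(y-y').\tag{3}$$

For blocks $x,y$, put $\imath_n(x,y)=\sum_j\imath(x_j,y_j)$ and $\pi_y(dx)=e^{\imath_n(x,y)}\mu^n(dx)$. Define

$$t_n=\log M-\tfrac12\log(2\pi nV),\qquad J_n=\sup E[\imath_n-t_n],$$

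with the supremum over feasible quantizers. The expectations of $f$ and $g$ are fixed by the marginals, so

$$sn\,(L_n-D(R))=\tfrac12\log(2\pi nV)-J_n+o(1).\tag{4}$$

### C. Two expansions

**Assumption 1:** $\int x^2\log\log(3+|x|)\,(\mu+\psi)(dx)<\infty$.

**Assumption 2:** The support of $\mu$ has an accumulation point in the interior of its convex hull.

Assumption 2 holds whenever $\mu$ is not purely atomic.

**Theorem 1.** *Under Assumption 1,*

$$L_n=D(R)+\frac{\log n}{2sn}+O\Big(\frac1n\Big).$$

Let $H$ be the space of mean-zero functions in $L^2(\pi)$, and put $\jmath=\imath-R\in H$. For a function $U$ of $(X,Y)$, let $H_U\subset H$ consist of the functions of $U$. Let $\mathcal S$ be the set of positive semidefinite operators $\Sigma$ on $H$ such that $\Sigma-I$ is Hilbert–Schmidt and

$$\Sigma\jmath=0,\qquad \langle e,\Sigma e\rangle=\|e\|^2\quad\text{for all }e\in H_X\cup H_Y.$$

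With $\lambda_l$ denoting the eigenvalues of $\Sigma$ on $\jmath^\perp$, define

$$\mathcal K(\Sigma)=\frac12\sum_l(\lambda_l-1-\log\lambda_l),\qquad \kappa=\inf_{\Sigma\in\mathcal S}\mathcal K(\Sigma).\tag{5}$$

We show in Appendix E that $\kappa<\infty$.

**Theorem 2.** *Under Assumptions 1 and 2,*

$$L_n=D(R)+\frac1{sn}\Big(\frac12\log(2\pi nV)+\kappa-\gamma\Big)+o\Big(\frac1n\Big).$$

*Remark 1.*

(a) The lower bounds in both theorems do not use Assumption 1.

(b) The quantity $\mathcal K(\Sigma)$ is the relative entropy of a Gaussian process with covariance $\Sigma$ from the standard one conditioned to vanish at $\jmath$. Thus $\kappa$ is the cost of pinning the information density while keeping the fluctuations of both empirical marginals.

(c) If $\mu$ and $\psi$ are Gaussian, then $\pi$ is Gaussian with correlation $\varrho=\sqrt{1-e^{-2R}}$. In this case $V=\varrho^2$ and

$$\kappa=\min_{|k|<1}\Big\{\frac{e^{2R}-1}{2}(1-k)-\frac12\log(1-k^2)\Big\}-R.$$

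Indeed, in standardized variables the span of $x^2-1$, $y^2-1$ and $xy-\varrho$ contains $\jmath$ and is invariant under both conditional expectations. By data processing we may take $\Sigma=I$ on its orthogonal complement. The only free parameter is then the covariance $k$ assigned to $(x^2-1)/\sqrt2$ and $(y^2-1)/\sqrt2$. Their covariance matrix has eigenvalues $1+k$ and $1-k$, against $1$ and $1-\varrho^2$ for the conditioned process. This gives the formula.

The next result, proved in Appendix G, shows that neither assumption can be omitted.

**Proposition 1.**

*(a) For every $R>0$ and every nonnegative function $\omega(x)=o(\log\log x)$, there is $\mu=\psi$ satisfying (1) and $\int x^2(1+\omega(|x|))\,d\mu<\infty$ for which the conclusion of Theorem 1 fails.*

*(b) If $\mu=\psi$ is uniform on $\{0,1\}$ and $D(R)=1/100$, the conclusion of Theorem 2 fails.*

## III. The Logarithmic Term

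The converse follows from anticoncentration, which is used in a similar way in [11].

**Lemma 2.** *There are a constant $C$ and sets $\mathcal Y_n$ with $\psi^n(\mathcal Y_n^c)\le e^{-cn}$ such that the following holds. If $n\ge n_0(k)$, $y\in\mathcal Y_n$, $u\in\mathbb R$, and $\mathcal E\subset\mathbb R^n$ depends only on the first $k$ coordinates, then*

$$M\mu^n\{x\in\mathcal E:\imath_n(x,y)>t_n+u\}\le Ce^{-u}\pi_y(\mathcal E).\tag{6}$$

*Moreover, every feasible quantizer satisfies*

$$\Pr\{\imath_n-t_n>u\}\le Ce^{-u/2},\qquad u\ge0.\tag{7}$$

For achievability, let

$$\mathsf S=\{x:|x|,|f(x)|\le K\}\times\{y:|y|,|g(y)|\le K\}.$$

We take $K$ so large that $\mu$ and $\psi$ each restrict to a nonzero measure on the corresponding factor that is not a point mass. Put $O=*$ if $(X,Y)\in\mathsf S$ and $O=(X,Y)$ otherwise. Let $\tilde X=(O,X)$ and $\tilde Y=(O,Y)$.

Call laws $P$ of $\tilde X^n$ and $Q$ of $\tilde Y^n$ *$\eta$-compatible* if:

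- they are permutation invariant and give $O^n$ the same law;
- their densities with respect to the corresponding marginals of $\pi^n$ lie in $[\eta,1/\eta]$.

We write $P_X$ and $Q_Y$ for the induced laws of $X^n$ and $Y^n$.

**Proposition 2.** *Under Assumption 1, there is a constant $C_K$ with the following property. Let $0<\eta\le1$, $n\ge n_0(K,\eta)$, and let $P,Q$ be $\eta$-compatible. Then some randomized quantizer with at most $\eta M$ levels has input law $P_X$, output law $Q_Y$, and*

$$E[\imath_n-t_n]\ge-C_K\log^2(e/\eta).$$

*Proof of Theorem 1.* Inequality (7) gives $J_n\le C$. Proposition 2 with $\eta=1$ gives $J_n\ge-C$. Now apply (4). ∎

The case of small $\eta$ will be used in Section IV to repair the marginals of a nearly optimal code. The proof of the proposition needs three lemmas. The first is a form of reverse hypercontractivity [18], proved with Marton's sequential coupling [19].

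**Lemma 3.** *There is $a=a(K)>0$ such that any $\eta$-compatible $P,Q$ are the marginals of a law $w\pi^n$ with $\|w\|_{L^{1+a}(\pi^n)}\le1/\eta$.*

**Lemma 4.** *Let $\Pi_1,\dots,\Pi_m$ be measures with first marginals at most $P_X$ and with $\Pi_N\le N\,P_X\otimes Q_Y$. Then there is a random codebook of size $m$ and an encoder, allowed to declare failure, whose input and output have law $m^{-1}\sum_N\Pi_N$ on the event of success.*

**Lemma 5.** *Suppose Assumption 1 holds. Let $\Pi'$ have mass at most $Ce^{-cn}$ and marginals at most $C\mu^n$ and $C\psi^n$. Then there is a function $\ell(X^n)$ with $O(n^3e^{nR/2})$ values such that making $X^n$ and $Y^n$ conditionally independent given $\ell$ changes $\int\imath_n\,d\Pi'$ by $o(1)$, uniformly in $\Pi'$.*

*Proof of Proposition 2.* Constants may depend on $K$, but depend on $\eta$ only when this is indicated.

*Step 1: Pairing.* Take $\Pi=w\pi^n$ from Lemma 3. Group the indices with $O_j=*$ into consecutive pairs. Let $\mathcal F$ record the pairing, all unpaired coordinates, and the unordered pairs $\{X_j,X_{j'}\}$ and $\{Y_j,Y_{j'}\}$ for each pair $\{j,j'\}$.

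Suppose a measure is invariant under exchanging $(X_j,Y_j)$ with $(X_{j'},Y_{j'})$ in any pair. Then its marginals are determined by its restriction to $\mathcal F$. Since $P$ and $Q$ are permutation invariant, we may replace $w$ by $E_\pi[w|\mathcal F]$. We may also change the conditional law given $\mathcal F$ by conditioning on $\imath_n$, without changing either marginal.

Given $\mathcal F$, each pair is matched in increasing or decreasing order. By (3), under $\pi^n$ these choices are independent signs $\sigma_l$ with probabilities proportional to $e^{\pm a_l}$, where

$$a_l=s|X_j-X_{j'}||Y_j-Y_{j'}|\le4sK^2.$$

Furthermore, $\imath_n-\sum_l\sigma_la_l$ is $\mathcal F$-measurable.

Let $\beta=E_\pi[\imath_n|\mathcal F]$. For some $c_1>0$, the event $\sum a_l^2\ge c_1n$ fails with exponentially small probability. On this event there are constants $c_2,C_1$ such that, for $|t-\beta|\le c_2n$,

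$$\pi^n\{t-C_1\le\imath_n\le t\mid\mathcal F\}\ge C_1^{-1}n^{-1/2}e^{-C_1(t-\beta)^2/n}.\tag{8}$$

To see this, tilt the conditional law by $e^{\theta\imath_n}$. For $|\theta|\le1$ the tilted variance lies between $cn$ and $Cn$. The tilted mean therefore equals $t$ for some $|\theta|\le C|t-\beta|/n$. By the Berry–Esseen theorem, a sufficiently long fixed interval $[t-C',t]$ has tilted probability at least $n^{-1/2}$. By Jensen's inequality, undoing the tilt loses at most a factor $e^{|\theta||t-\beta|+C'}$. This proves (8).

*Step 2: Couplings with bounded density.* For a small constant $\epsilon>0$, let

$$\mathcal G=\Big\{\sum a_l^2\ge c_1n,\ |\beta-nR|\le\epsilon n,\ \log w\le\epsilon n\Big\}.$$

Lemma 1 and Jensen's inequality show that $|\beta-nR|>\epsilon n$ has exponentially small $\pi^n$-probability, and that $E_\pi e^{c|\beta-nR|/\sqrt n}\le C$. Lemma 3 and Hölder's inequality then give

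$$\Pi(\mathcal G^c)\le C_\eta e^{-cn},\qquad E_\Pi\big[\log^+w+(\beta-nR)^2/n\big]\le C\log^2(e/\eta).\tag{9}$$

Put $m=\lfloor\eta M/2\rfloor$. For $e^{n(R-\epsilon)}\le N\le m$, define

$$u_N=\log(\eta^2N)-\tfrac12\log n,\qquad d_N=2\log^+w+4C_1\big(1+(u_N-\beta)^2/n\big).$$

Let $\Pi_N$ agree with $\Pi|_{\mathcal G}$ on $\mathcal F$. Given $\mathcal F$, let it be $\pi^n$ conditioned on the window in (8) with $t=u_N-d_N$.

If $\epsilon$ is small and $n$ is large, then on $\mathcal G$ both $|u_N-\beta|$ and $d_N$ are at most $3\epsilon n$. Thus (8) applies, and $2C_1d_N^2/n\le d_N/2$. It follows that

$$\frac{d\Pi_N}{d(\mu^n\otimes\psi^n)}\le w\,e^{u_N-d_N}C_1\sqrt n\;e^{2C_1(u_N-\beta)^2/n+d_N/2}\le\eta^2N.$$

Hence $\Pi_N\le N\,P_X\otimes Q_Y$. By Step 1, $\Pi_N$ has the marginals of $\Pi|_{\mathcal G}$.

*Step 3: The quantizer.* Set $\Pi_N=0$ for the remaining $N\le m$, which form an exponentially small fraction $\alpha$. Apply Lemma 4. The missing marginals are those of

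$$\Pi'=\Pi|_{\mathcal G^c}+\alpha\,\Pi|_{\mathcal G}.$$

On failure, the encoder sends the label $\ell$ of Lemma 5. The codeword for each label is drawn independently from the conditional law of $Y^n$ given that label under $\Pi'$. The output law is now exactly $Q_Y$, and at most $\eta M$ levels are used.

By Hölder's inequality, $\int|\imath_n-t_n|\,d\Pi'=o(1)$. Failure therefore contributes $o(1)$ to $E[\imath_n-t_n]$. Also,

$$\int(\imath_n-t_n)\,d\Pi_N\ge-|u_N-t_n|-C_1-E_\Pi d_N.$$

The average of $(u_N-t_n)^2$ over $N\le m$ is at most $C\log^2(e/\eta)$. Averaging over $N$ and using (9) completes the proof. ∎

## IV. The Constant Term

By (4), we must prove that $J_n\to\gamma-\kappa$.

Fix a compact interval $I_0$ in the interior of the convex hull of $\operatorname{supp}\mu$, containing the accumulation point of Assumption 2 in its own interior. The laws $\pi(dy|x)$ form a nondegenerate exponential family with natural parameter $2sx$. The interval $I_0$ corresponds to a compact subset of the interior of its parameter set. Consequently, on $I_0$ the function $f$ and the conditional third moments of $Y$ are bounded, and the conditional variances are bounded below. We take $K$ so large that the first factor of $\mathsf S$ contains $I_0$.

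### A. The Gaussian limit

For $e\in H$, let $W_n(e)=n^{-1/2}\sum_je(X_j,Y_j)$. Let $W$ be the centered Gaussian process on $H$ with $\mathbb E\,W(e)W(e')=\langle e,e'\rangle$. Write $\mathbb E^0$ for expectation conditioned on $W(\jmath)=0$.

A *cylinder function* $\Phi$ is a bounded continuous function of finitely many $W(e_l)$. The same function of the $W_n(e_l)$ is denoted by $\Phi_n$.

For $U\in\{X,Y,\tilde X,\tilde Y\}$, put $e_U=E_\pi[e|U]$ and $\sigma_U=\|\jmath-\jmath_U\|$. By (3), $\sigma_U>0$. Define

$$\mathcal M_Uw=\frac{\sqrt V}{\sigma_U}\exp\Big(-\frac{W(\jmath_U)^2}{2\sigma_U^2}\Big)\,\mathbb E^0\big[w\,\big|\,W|_{H_U}\big].$$

If the conditioned process is reweighted by $w$, then $\mathcal M_Uw$ is the density of its $H_U$-marginal with respect to the standard law. The operator $\mathcal M_U$ is an $L^1$ contraction, and it maps cylinder functions to cylinder functions.

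**Lemma 6.** *Let $\Phi,\Xi$ be cylinder functions, and let $\phi$ be Riemann integrable with compact support. Then, in $L^1(\pi^n)$,*

$$\sqrt{2\pi nV}\,E_\pi\big[\Xi_n\,\phi(\imath_n-t_n+\Phi_n)\,\big|\,U^n\big]-(\mathcal M_U\Xi)_n\int\phi\ \longrightarrow\ 0.$$

**Lemma 7.** *Let $\epsilon>0$.*

*(i) There are cylinder functions $F$ of $W|_{H_X}$ and $G$ of $W|_{H_Y}$ with $\mathcal M_Ye^{F-G}\le1$ and $\mathbb E(F-G)\ge\kappa-\epsilon$.*

*(ii) For all large $K$, there is $w\ge0$ with $\mathcal M_{\tilde X}w=\mathcal M_{\tilde Y}w=1$ and $\mathbb E^0[w\log w]\le\kappa+\epsilon$.*

The next lemma says that rare half-spaces cannot cover appreciably more than independent events of the same probabilities.

**Lemma 8.** *For each $\epsilon>0$ there is $\tau_*$ such that, for each $\tau^*\ge\tau_*$, some $\eta>0$ has the following property. Let $\sigma$ be a vector of independent uniform signs. Let $v_l$ be finitely many unit vectors with $\|v_l\|_\infty\le\eta$, and let $\tau_l\in[\tau_*,\tau^*]$. Then*

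$$\Pr\{\langle v_l,\sigma\rangle\le\tau_l\text{ for all }l\}\ge\exp\Big(-\sum_l\Pr\{\langle v_l,\sigma\rangle>\tau_l\}\Big)-\epsilon.$$

### B. Converse

Take $F,G$ from Lemma 7(i) and define the score

$$S(x,y)=\imath_n(x,y)-t_n+F_n(x)-G_n(y).$$

We claim that every sequence of feasible quantizers satisfies

$$\limsup_n\Pr\{S(X^n,Y^n)>t\}\le1-e^{-e^{-t}}\qquad\text{for all }t\in\mathbb R.\tag{10}$$

The right side is the tail of the Gumbel distribution, whose mean is $\gamma$. Thus (10) and (7) imply $\limsup ES\le\gamma$. The marginal constraints give $E(F_n-G_n)\to\mathbb E(F-G)$. Hence (10) implies $\limsup J_n\le\gamma-\kappa$.

*Step 1: Small exchanges.* Fix $t$ and $\epsilon>0$. Take $T\ge2$ with $\sqrt T/6\ge\tau_*$, and let $\eta$ be given by Lemma 8 for $\tau^*=3\sqrt T$. For a short interval $I\subset I_0$ around the accumulation point, put

$$a_j(x,y)=s(x_{2j-1}-x_{2j})(y_{2j-1}-y_{2j})\,1\{x_{2j-1},x_{2j}\in I\}.$$

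The moment bounds on $I_0$ give $E_\pi a_j^2>0$ and $E_\pi|a_j|^3\le C|I|\,E_\pi a_j^2$. By (3), $E_\pi a_j=E_\pi[a_j\tanh a_j]$. Therefore $|E_\pi a_j-E_\pi a_j^2|\le E_\pi|a_j|^3$.

Let $k=\lceil T/E_\pi a_1^2\rceil$, and consider only $j\le k$. As $|I|\to0$, we have $kE_\pi|a_1|^3\to0$. It follows that $\max|a_j|\to0$ and $\sum a_j^2\to T$ in probability. The mean and the variance of $\sum a_j$ also tend to $T$. By Chebyshev's inequality, we can fix $I$ so that the event

$$\mathcal E=\Big\{\max|a_j|\le\eta,\quad \tfrac T2\le\sum a_j^2\le2T,\quad \tfrac T2\le\sum a_j\le2T\Big\}$$

has $\pi^n(\mathcal E^c)\le5/T$. Note that $k$ does not depend on $n$.

*Step 2: Regular codewords.* Call $y\in\mathcal Y_n$ *regular* if

$$\pi_y\{x:(x,y)\notin\mathcal E\}\le T^{-1/2},\qquad M\mu^n\{x:t<S(x,y)\le t+T/4\}\le e^{-t}+\epsilon.$$

The last left side equals

$$\sqrt{2\pi nV}\,E_\pi\big[e^{F_n-G_n}e^{-S}1\{t<S\le t+T/4\}\,\big|\,Y^n=y\big].$$

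By Lemma 6, Lemma 7(i) and Markov's inequality, the output is irregular with probability at most $5T^{-1/2}+o(1)$.

Now condition on $Z$, and let $\mathcal C$ be the set of regular codewords. By (6),

$$\sum_{y\in\mathcal C}\mu^n\big\{S>t,\text{ and either }\mathcal E\text{ fails or }S>t+T/4\big\}\le Ce^{-t}\big(T^{-1/2}+e^{-T/4}\big),\tag{11}$$

where $C$ depends on $F$ and $G$ but not on $T$.

*Step 3: Comparison with independent events.* Consider the maps that exchange $x_{2j-1}$ and $x_{2j}$ when both lie in $I$, for $j\le k$. They preserve $\mu^n$ and $F_n$. Condition on the orbit of $X^n$ under these maps, and choose a base point $x^\circ$ in it. By (3), simultaneously for all $y$,

$$S(X^n,y)=m_y+\sum_j\sigma_ja_j(x^\circ,y).$$

Here $m_y$ depends only on the orbit and on $y$, and the $\sigma_j$ are independent uniform signs.

Call $y\in\mathcal C$ *active* for the orbit if the first two conditions of $\mathcal E$ hold and

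$$\frac{t-m_y}{(\sum a_j^2)^{1/2}}\in\big[\sqrt T/6,\;3\sqrt T\big].$$

If $\mathcal E$ holds and $t<S\le t+T/4$, then $t-m_y\in[T/4,2T]$, so $y$ is active. Inactive codewords are therefore accounted for by (11).

Let $\Lambda$ be the sum, over active $y$, of the conditional probabilities of $\{S(X^n,y)>t\}$. By regularity and (6),

$$E\Lambda\le e^{-t}+\epsilon+Ce^{-t-T/4}.$$

By Lemma 8 and Jensen's inequality, the probability that some active codeword has $S>t$ is at most

$$1-Ee^{-\Lambda}+\epsilon\le1-e^{-E\Lambda}+\epsilon.$$

All these bounds are uniform in $Z$. Letting $n\to\infty$, then $T\to\infty$, and then $\epsilon\to0$ proves (10).

### C. Achievability

Fix $\epsilon>0$, take $K$ and $w$ from Lemma 7(ii), and let $\eta>0$ be small. By truncating $\log w$ and approximating it in probability, choose a cylinder function $\Phi$ with

$$\mathbb E^0|e^\Phi-w|\le\eta^2,\qquad \mathbb E^0[\Phi e^\Phi]\le\kappa+2\epsilon.$$

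Then $\mathbb E|\mathcal M_Ue^\Phi-1|\le\eta^2$ for all four choices of $U$.

Let $\zeta(u)=e^{-u-e^{-u}}$ be the Gumbel density. Choose $L$ with $\int_{|u|>L}(1+|u|)\zeta(u)\,du\le\eta^2$, and define

$$\xi=\imath_n-t_n+\Phi_n,\qquad h=\sqrt{2\pi nV}\,e^{\Phi_n}\zeta(\xi)\,1\{|\xi|\le L\}.$$

The density of $h\pi^n$ with respect to $\mu^n\otimes\psi^n$ is $Me^{-e^{-\xi}}1\{|\xi|\le L\}$. Writing $h_U=E_\pi[h|U^n]$, Lemma 6 gives

$$\limsup_nE_\pi|h_U-1|\le2\eta^2.\tag{12}$$

*Step 1: A random codebook.* Let $b_x(u)=\psi^n\{y:u\le\xi(x,y)\le L\}$. By Lemma 6 with $U=X$,

$$Mb_{X^n}(u)-(e^{-u}-e^{-L})(\mathcal M_Xe^\Phi)_n\to0$$

in probability. By monotonicity, the convergence is uniform in $|u|\le L$. Markov's inequality then shows that

$$\mathcal X_n=\{x:Mb_x(u)\le(1+\eta)e^{-u}\text{ for all }|u|\le L\}$$

satisfies $\limsup\mu^n(\mathcal X_n^c)\le2\eta$.

Draw $M'=M-\lfloor\eta M\rfloor$ independent codewords from $\psi^n$. Among those with $|\xi|\le L$, select one with the largest $\xi$. For $x\in\mathcal X_n$ and large $n$, the density of the selected word with respect to $\psi^n$ on $\{|\xi|\le L\}$ is at least

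$$M'(1-b_x(\xi))^{M'-1}\ge(1-2\eta)Me^{-e^{-\xi}}.$$

By rejecting the selected word with a suitable probability, the encoder can therefore realize exactly the measure $h'\pi^n$ on success, where

$$h'=\frac{(1-2\eta)\,h\,1_{\mathcal X_n}}{\max(1,h_{\tilde X},h_{\tilde Y})}.$$

For large $n$, (12) gives $E_\pi(h-h')\le5\eta$ and $\delta:=1-E_\pi h'\in[2\eta,5\eta]$.

*Step 2: Repairing the marginals.* Both $h'_{\tilde X}$ and $h'_{\tilde Y}$ are at most $1-2\eta$. Thus the densities $(1-h'_{\tilde X})/\delta$ and $(1-h'_{\tilde Y})/\delta$ define $\eta$-compatible laws $P,Q$. Given failure, the source has law $P_X$. In that case, use an independent copy of the quantizer in Proposition 2. The combined quantizer has at most $M$ levels, and its output law is exactly $\psi^n$.

*Step 3: Distortion.* Since $0\le h'\le h$,

$$E_\pi[h'(\imath_n-t_n)]\ge E_\pi[h(\xi-\Phi_n)]-E_\pi[(h-h')(\xi^++\Phi_n^-)].$$

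By Lemma 6, the first term has limit at least $\gamma-\kappa-2\epsilon-O(\eta^2)$. Lemma 6 and the inequality $e^z(z^-)^2\le1$ also bound $E_\pi[h(\xi^++\Phi_n^-)^2]$ by an absolute constant for large $n$. By Cauchy–Schwarz, the second term is $O(\sqrt\eta)$. Hence

$$\liminf_nJ_n\ge\gamma-\kappa-2\epsilon-O(\sqrt\eta)-5\eta\,C_K\log^2(e/\eta).$$

Letting $\eta\to0$ and then $\epsilon\to0$ completes the proof of Theorem 2. ∎

## V. Conclusion

We determined the redundancy of output-constrained quantization up to $O(1/n)$ under a sharp moment condition. For sources that are not purely atomic we determined it up to $o(1/n)$, and random codebooks are optimal to this precision.

The constant term for sources with discrete support remains open. The converse needs exchanges with arbitrarily small effect, and Proposition 1(b) shows that lattice effects can change the answer. We have also not treated rates at which $D(R)$ has already reached its minimum, or codes with limited common randomness.

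## APPENDIX

### A. Proof of Lemma 1

The set of couplings is weakly compact, and both distortion and mutual information are lower semicontinuous. Hence $D(R)$ is attained by some $\pi$. By convexity and (1), every subgradient of $D$ at $R$ has the form $-1/s$ with $0<s<\infty$. The subgradient inequality shows that $\pi$ minimizes $sE(X-Y)^2+I(X;Y)$ and has mutual information $R$.

For a nonnegative cost that is integrable under $\mu\otimes\psi$, this minimizer is unique and has a density of the form (2) with integrable $f,g$ [20, Theorem 4.2]. Since $R>0$, neither marginal is a point mass. By (3), $\pi$ then determines $s$, and $V>0$. In particular, the subgradient is unique.

Clearly $\pi\{\imath<-u\}\le e^{-u}$. For the upper tail, partition the plane into unit squares $B_k$, $k\in\mathbb Z^2$. Within one square, (3) gives

$$e^{\imath(x,y)+\imath(x',y')}\le e^{2s}e^{\imath(x,y')+\imath(x',y)}.$$

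Integrating over $(x',y')\in B_k$ yields $e^{\imath(x,y)}\le e^{2s}/\pi(B_k)$. Thus $E_\pi e^{\imath/3}\le C\sum_k\pi(B_k)^{2/3}$. By Hölder's inequality, this sum is at most

$$\Big(\sum_k\pi(B_k)(1+|k|^2)\Big)^{2/3}\Big(\sum_k(1+|k|^2)^{-2}\Big)^{1/3}<\infty.\qquad∎$$

### B. Proof of Lemma 2

If $\imath(X,y)$ is constant under $\pi(dx|y)$, then it vanishes $\mu$-a.e. Since $R>0$, there are therefore $c>0$ and a set $B$ with $\psi(B)>0$ such that, for $y\in B$, the law of $\imath(X,y)$ gives mass at most $1-c$ to every interval of length $c$. Let $\mathcal Y_n$ consist of the blocks with at least $n\psi(B)/2$ coordinates in $B$.

By the Kolmogorov–Rogozin inequality [21], a sum of $r$ independent variables with this property gives mass at most $C/\sqrt r$ to every unit interval. Consequently, under $\pi_y$ and given the first $k$ coordinates, $\imath_n$ lies in any unit interval with probability at most $C/\sqrt n$. Writing $\mu^n=e^{-\imath_n}\pi_y$ and summing over unit intervals proves (6).

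For every $y$ we also have $M\mu^n\{\imath_n>t_n+u\}\le C\sqrt n\,e^{-u}$. Conditioning on $Z$ and taking a union bound gives

$$\Pr\{\imath_n-t_n>u\}\le Ce^{-u}+\min(e^{-cn},C\sqrt n\,e^{-u}).$$

Bounding the minimum by the geometric mean proves (7). ∎

### C. Proofs of Lemmas 3–5

*Proof of Lemma 3.* Let $\pi_*=\pi(\cdot|\mathsf S)$, with marginals $\mu_*,\psi_*$. Its density $p$ with respect to $\mu_*\otimes\psi_*$ lies in $[1/C,C]$.

First consider one coordinate, with positive probability densities $u,v$ relative to $\mu_*,\psi_*$. Put $\tau=\|u-1\|_1+\|v-1\|_1$ and

$$p_1=\int pv\,d\psi_*,\qquad p_2=\int pu\,d\mu_*,\qquad p_0=\iint puv\,d\mu_*d\psi_*.$$

Then $|p_1-1|$ and $|p_2-1|$ are at most $C\tau$. Also $|p_0-1|\le C\tau^2$, since $p_0-1=\iint p(u-1)(v-1)$.

If $\tau$ is below a small constant, set $q=p-p_1-p_2+p_0+1$, which is positive. Otherwise set $q=1$. In both cases $\nu=quv\,\mu_*\otimes\psi_*$ couples $u\mu_*$ and $v\psi_*$. With $\vartheta=q/p$, we have $E_\nu\vartheta\le1+C\tau^2$. In the first case this follows from $q^2/p=(q-p)^2/p+2q-p$, and in the second from $\vartheta\le C$.

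Next, $E_\nu u^{-1/2}=\int\sqrt u\,d\mu_*\le1-\|u-1\|_1^2/8$, and similarly for $v$. Hölder's inequality gives

$$E_\nu\big[\vartheta^a(uv)^{-1/6}\big]\le\exp(aC\tau^2-\tau^2/48)\le1$$

for a sufficiently small $a\le1/9$.

Now draw $O^n$ from its common law. Couple the coordinates with $O_j=*$ successively, applying this construction to the conditional densities $u_j,v_j$ of $P,Q$ given their respective pasts. The resulting law $\Pi=w\pi^n$ has marginals $P,Q$ and satisfies

$$E_\Pi\prod_j\vartheta_j^a(u_jv_j)^{-1/6}\le1.$$

Compatibility gives $\prod u_j\le\eta^{-2}$, $\prod v_j\le\eta^{-2}$ and $w\le\eta^{-3}\prod\vartheta_j$. Thus $E_\pi w^{1+a}=E_\Pi w^a\le\eta^{-3a-2/3}\le\eta^{-1}$. ∎

*Proof of Lemma 4.* This is rejection sampling with a varying acceptance rate. Let $p_N\le N$ be the density of $\Pi_N$ with respect to $P_X\otimes Q_Y$, and let $r_N(x)=\int p_N(x,y)\,Q_Y(dy)\le1$.

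Draw independent codewords $Y(m),\dots,Y(1)$ from $Q_Y$ and examine them in this order. Accept $Y(N)$ with probability $p_N(x,Y(N))/N$. If it is not accepted, declare failure with probability $(1-r_N(x))/(N-r_N(x))$, interpreted as $1$ when $N=1$.

The stopping probability at stage $N$ is then $1/N$ for every $x$. Stage $N$ is therefore reached with probability $N/m$, and it contributes $\Pi_N/m$. ∎

*Proof of Lemma 5.* The marginals are unchanged, so it suffices to control $\int\langle x,y\rangle\,d\Pi'$. Let $b=\exp(e^{nR/2})$, and give one label to the set $A=\{\max|x_j|>b\}$. Since $\Pi'(A)\le Cn/b^2$, Assumption 1 gives

$$\int_A(\|x\|^2+\|y\|^2)\,d\Pi'\le\frac{Cn^2}{b}+Cn\int_{|t|>\sqrt b}t^2\,d(\mu+\psi)=o(1).$$

This label contributes $o(1)$ both before and after the change.

Off $A$, the label is a vector $\hat x$. It keeps one coordinate of largest modulus, rounded to the grid $\{0,\pm(1+n^{-2})^k:k\ge0\}$, and sets the others to zero. There are $O(n^3\log b)$ labels. If $x_{(2)}$ is the second largest modulus, then

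$$\|x-\hat x\|^2\le nx_{(2)}^2+2+2n^{-4}\|x\|^2.$$

By independence under $\mu^n$, we have $E[X_{(2)}^2;X_{(2)}^2>t]\le Cn^2/t$. Taking $t=e^{cn/2}$ shows that $\int x_{(2)}^2\,d\Pi'$ is exponentially small. Hence $\int_{A^c}\|x-\hat x\|^2\,d\Pi'=O(n^{-3})$.

The integral of $\langle\hat x,y\rangle$ is unchanged. By Cauchy–Schwarz, the integral of $\langle x-\hat x,y\rangle$ over $A^c$ is $O(1/n)$ under either measure. ∎

### D. Proof of Lemma 6

We follow the Fourier proof of Stone's local limit theorem [22]. Let $e=(e_1,\dots,e_d)$ list the coordinates of $\Phi$ and $\Xi$. Put $\bar e=e-e_U$, $\bar\jmath=\jmath-\jmath_U$, and

$$\chi(\theta,\lambda|U)=E_\pi\big[e^{i(\theta\bar\jmath+\lambda\cdot\bar e)}\,\big|\,U\big].$$

Then $E|\chi|^2$ is the characteristic function of a symmetric square-integrable vector. Its first coordinate has variance $2\sigma_U^2>0$.

We also have $E|\chi(\theta,0|U)|^2<1$ for $\theta\ne0$. Otherwise $\theta\imath$ modulo $2\pi$ would depend on only one variable on $\mathsf S$. By (3), $\mu|_{I_0}$ would then be carried by an arithmetic progression, contrary to Assumption 2.

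It follows that, for fixed $\lambda$ and $A$ and large $n$,

$$\Big\|\prod_j\chi(\theta,\lambda/\sqrt n\,|U_j)\Big\|_2\le Ce^{-cn\theta^2},\qquad|\theta|\le A.$$

By Taylor expansion and the law of large numbers,

$$\prod_j\chi(\theta/\sqrt n,\lambda/\sqrt n\,|U_j)\to\exp\big(-\|\theta\bar\jmath+\lambda\cdot\bar e\|^2/2\big)\quad\text{in }L^2.$$

Now $\imath_n-t_n=\sqrt n\,(W_n(\bar\jmath)+W_n(\jmath_U)+o(1))$. For continuous integrable $\phi$ with compactly supported Fourier transform, Fourier inversion and dominated convergence give

$$\sqrt{2\pi nV}\,E_\pi\big[e^{i\lambda\cdot W_n(e)}\phi(\imath_n-t_n)\,\big|\,U^n\big]-\big(\mathcal M_Ue^{i\lambda\cdot W(e)}\big)_n\int\phi\to0\quad\text{in }L^2.$$

Fix a strictly positive $\phi_0$ of this kind and apply the result to $\phi_0(u)e^{i\theta u}$. We obtain two random finite measures on $\mathbb R^{d+1}$ whose Fourier transforms differ pointwise by $o(1)$ in $L^2$. Their masses are bounded in $L^2$, and the mean of the second is tight.

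As in Lévy's continuity theorem, their integrals therefore differ by $o(1)$ in $L^1$: first for Schwartz functions, by Fourier inversion, and then for continuous compactly supported functions, by uniform approximation. Tightness and the agreement of the masses extend this to bounded continuous functions.

Apply this to $\Xi(z)\phi(u+\Phi(z))/\phi_0(u)$ for continuous compactly supported $\phi$. The shift by $\Phi(z)$ disappears on integrating over $u$. Approximation from above and below covers Riemann integrable $\phi$. ∎

### E. Proof of Lemma 7

By (3), $\imath$ is not additive on $\mathsf S$. Hence, for a fixed large $K_0$, there is $r\in H$ supported on $\mathsf S$ with $r_X=r_Y=0$ and $\langle r,\jmath\rangle=1$. For $K\ge K_0$, it is orthogonal to $H_{\tilde X}$ and $H_{\tilde Y}$. Define

$$Ae=e-\langle r,e\rangle\jmath.$$

This operator kills $\jmath$ and fixes $H_{\tilde X}$ and $H_{\tilde Y}$. Thus $A^*A\in\mathcal S$. It is a finite-rank perturbation of $I$ and is positive definite on $\jmath^\perp$, so $\kappa<\infty$.

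*(i)* For a cylinder function $F$ of $W|_{H_X}$, put $\Psi=\log\mathcal M_Ye^F$. This is a bounded function minus $W(\jmath_Y)^2/(2\sigma_Y^2)$. The density $e^{F-\Psi}$ satisfies $\mathcal M_Ye^{F-\Psi}=1$. Nonnegativity of relative entropy gives

$$\min_{w\ge0:\ \mathcal M_Yw=1}\mathbb E^0[w\log w-wF]=-\mathbb E\Psi.$$

Entropy is convex and has weakly compact sublevel sets in $L^1$. The minimax theorem therefore gives

$$\sup_F\mathbb E(F-\Psi)=\inf\{\mathbb E^0[w\log w]:\ w\ge0,\ \mathcal M_Xw=\mathcal M_Yw=1\}.$$

Take such a $w$ with finite entropy, and let $\Sigma$ be the second-moment form of $W$ under $w$. On every finite-dimensional subspace of $\jmath^\perp$, the Gaussian maximum entropy inequality bounds $\mathcal K$ of the compression of $\Sigma$ by $\mathbb E^0[w\log w]$. It follows that $\Sigma$ is bounded, $\Sigma-I$ is Hilbert–Schmidt, and $\mathcal K(\Sigma)\le\mathbb E^0[w\log w]$.

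The constraints on $w$ put $\Sigma$ in $\mathcal S$. The supremum is thus at least $\kappa$. Choose a nearly optimal $F$, and let $G=\max(\Psi,-N)$ with $N$ large.

*(ii)* Let $\mathcal N_K$ consist of the functions in $L^2(\pi^2)$ that are supported on $\mathsf S^2$ and have zero conditional mean given $(X,X')$ and given $(Y,Y')$. These spaces increase with $K$. We claim that their union is dense in $(L^2(\mu^2)+L^2(\psi^2))^\perp$.

Suppose $k\in L^2(\pi^2)$ is orthogonal to every $\mathcal N_K$. On $\mathsf S^2$, the measure $\pi^2$ is comparable to the product measure. Double centering therefore shows that $k=k_1(x,x')+k_2(y,y')$ there. This representation is unique up to constants, so it extends to the whole space. Clip $k_1$ and $-k_2$ to $[-N,N]$. The resulting sums are dominated by $|k|$ and converge to $k$. Thus $k$ lies in the closure of $L^2(\mu^2)+L^2(\psi^2)$, which proves the claim.

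Choose $\Sigma\in\mathcal S$ with $\mathcal K(\Sigma)<\kappa+\epsilon$. The kernel of $\Sigma-I$ is orthogonal to $L^2(\mu^2)+L^2(\psi^2)$. Approximate it by elements of $\mathcal N_K$, then center these in each variable and symmetrize. This gives self-adjoint operators $B_K\to\Sigma-I$ in Hilbert–Schmidt norm, whose quadratic forms vanish on $H_{\tilde X}$ and $H_{\tilde Y}$.

Put $\Sigma_K=A^*(I+B_K)A$. It kills $\jmath$, and its quadratic form is standard on $H_{\tilde X}$ and $H_{\tilde Y}$. Also $\Sigma_K\to A^*\Sigma A=\Sigma$ in Hilbert–Schmidt norm. Since $\Sigma$ is bounded below on $\jmath^\perp$, so is $\Sigma_K$ for large $K$, and $\mathcal K(\Sigma_K)\to\mathcal K(\Sigma)$.

The Gaussian process with covariance $\Sigma_K$ has relative entropy $\mathcal K(\Sigma_K)$ from the conditioned process. Its density is the required $w$. ∎

### F. Proof of Lemma 8

Let $N$ be standard normal and write $\bar\Phi(\tau)=\Pr\{N>\tau\}$.

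*Step 1: One dimension.* Let $\phi$ be log-concave on $\mathbb R$ and positive near $0$. We show that, uniformly in $\phi$ as $\tau\to\infty$,

$$E[\phi(N);N\le\tau]\ge\big(1-(1+o(1))\bar\Phi(\tau)\big)\inf_aE[\phi(N)e^{aN}].\tag{13}$$

The infimum is attained at some $a^*$. The law with density proportional to $\phi(x)e^{a^*x}$ relative to the Gaussian has mean zero. By Caffarelli's contraction theorem [23], a law with a log-concave density relative to the standard Gaussian is the law of $\mathsf T(N)$ for a nondecreasing 1-Lipschitz map $\mathsf T$. It therefore suffices to bound

$$\Delta=E\big[e^{b\mathsf T(N)};\ \mathsf T(N)\le\tau\big]$$

from below for every real $b$, given $E\,\mathsf T(N)=0$.

If $\mathsf T\le\tau$ everywhere, then $\Delta\ge1$ by Jensen's inequality. Otherwise let $u$ be the largest point with $\mathsf T(u)=\tau$, and put $p=\bar\Phi(u)$. We have

$$\tau=E[\mathsf T(u)-\mathsf T(N)]\le u+E(N-u)^+.$$

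Thus $u\ge\tau-o(1/\tau)$, and so $p\le(1+o(1))\bar\Phi(\tau)$. The Lipschitz property also gives

$$-(\tau+1)p\le E[\mathsf T(N);N\le u]\le0.$$

For $b\le0$, the inequality $e^z\ge1+z$ yields $\Delta\ge1-p$.

For $b>0$, use $e^z\ge1+z+(z^+)^2/2$ and the fact that $\mathsf T\ge\tau-1$ on $[u-1,u]$. With $q=\Pr\{u-1\le N\le u\}$,

$$\Delta\ge1-p-b(\tau+1)p+\tfrac12b^2(\tau-1)^2q\ge1-p-\frac{(\tau+1)^2p^2}{2(\tau-1)^2q}.$$

Since $p/q\to0$, this proves (13).

*Step 2: Gaussian half-spaces.* Let $\mathbf N$ be a standard Gaussian vector. Let $C_l$ be the intersection of the first $l$ half-spaces $\{z:\langle v_j,z\rangle\le\tau_j\}$, and put

$$I_l=\inf_aE\big[1_{C_l}(\mathbf N)e^{\langle a,\mathbf N\rangle}\big].$$

Then $I_0=1$. Marginals of log-concave functions are log-concave [24]. For each $a$, we can therefore apply (13) to

$$\phi(x)=E\big[1_{C_{l-1}}(\mathbf N)e^{\langle a,\mathbf N\rangle}\,\big|\,\langle v_l,\mathbf N\rangle=x\big].$$

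This gives $I_l\ge(1-(1+o(1))\bar\Phi(\tau_l))I_{l-1}$. Consequently, for any $\epsilon'>0$ and sufficiently large $\tau_*$,

$$\Pr\{\langle v_l,\mathbf N\rangle\le\tau_l\text{ for all }l\}\ge\exp\Big(-(1+\epsilon')\sum_l\bar\Phi(\tau_l)\Big).\tag{14}$$

Choose $\epsilon'$ so that $e^{-(1+\epsilon')\lambda}\ge e^{-\lambda}-\epsilon/2$ for all $\lambda\ge0$.

*Step 3: Signs.* Suppose the lemma fails along a sequence with $\eta\to0$. The sum of probabilities in its statement must then be at most $\log(1/\epsilon)$. By the Berry–Esseen theorem, each term is eventually at least $\bar\Phi(\tau^*)/2$. The number of vectors is thus bounded.

Pass to a subsequence along which this number, the Gram matrix and the thresholds converge. The multivariate central limit theorem contradicts (14). ∎

### G. Proof of Proposition 1

*(a)* For a rapidly increasing sequence $n_k$, put $M_k=\lfloor e^{n_kR}\rfloor$ and $\mathcal B_k=\{4^l:M_k<l\le3M_k\}$. Give each $x\in\mathcal B_k$ the mass $k/(2M_kn_kx^2)$, so that $\int_{\mathcal B_k}x^2\,d\mu=k/n_k$.

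Since $\max_{\mathcal B_k}\omega=o(n_k)$, we can choose $n_k$ so that the blocks are disjoint, their total mass is below $1/2$, and the required moment is finite. Spread the remaining mass uniformly on enough points of $[0,1]$ to make the entropy of $\mu$ exceed $R$. Then (1) holds for $\psi=\mu$.

By symmetry we may take $f=g$. Then $e^{2f(x)}\mu\{x\}\le1$. As $\sum_x\sqrt{\mu\{x\}}<\infty$, it follows that $f^+\in L^2(\mu)$.

Let $n=n_k$, and let $A$ be the event that some $X_j$ lies in $\mathcal B_k$. A real number is within $x/2$ of at most one $x\in\mathcal B_k$. In each coordinate, an $M_k$-level quantizer therefore has error greater than $x/2$ on at least half of these atoms. Hence

$$E[\|X^n-Y^n\|^2;A]\ge k/8.$$

Since $\Pr(A)$ is doubly exponentially small, (2) and Cauchy–Schwarz give $E[\imath_n-t_n;A]\le-sk/8+o(1)$. Together with (7), this shows that $J_{n_k}\to-\infty$.

*(b)* Here $s=\log99$, and $\kappa=0$ because $\jmath$ is orthogonal to $H_X$ and $H_Y$. If $100$ divides $n$, then $\imath_n-t_n$ takes values in $\theta_n+s\mathbb Z$, where

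$$\theta_n=\tfrac12\log(2\pi nV)+o(1).$$

Every residue modulo $s$ is a limit point of these $\theta_n$.

Put $A=s/(1-e^{-s})$. The de Moivre–Laplace theorem, (6) and the union bound give, for lattice points $u$ in any bounded range,

$$\Pr\{\imath_n-t_n\ge u\}\le\min(1,Ae^{-u})+o(1).$$

Asymptotically, $\imath_n-t_n$ is thus stochastically dominated by $\log A+\mathsf E$ rounded down to the lattice, where $\mathsf E$ is a unit exponential variable. Averaged over the offset, rounding lowers the mean by $s/2$. Choosing an offset at least as unfavorable as the average, and using (7) for the tail, we obtain

$$\liminf_nJ_n\le\log A+1-s/2<0.24<\gamma.\qquad∎$$
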